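\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rann}{r.ann}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Lot}{\otimes^{\mathrm L}}
\newcommand{\Db}{\mathsf{D}^{b}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
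\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Regular algebras with nilpotent ideals]
{Regular algebras with nilpotent ideals and\\ their Frobenius Ext-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 5$ we construct an indecomposable graded Calabi-Yau algebra
of dimension $d$ and Gelfand-Kirillov dimension $d$ that has a nonzero ideal
of square zero. So the quiver form of the conjecture that Artin-Schelter
regular algebras are domains is false. These algebras are neither left nor
right coherent. We also give a connected Koszul Calabi-Yau algebra of
dimension three, of exponential growth, that is neither a domain nor right
coherent. In both cases we describe the Frobenius Ext-algebra of the
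regular algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Artin-Schelter regular algebras \cite{ASc} are the polynomial rings of
noncommutative projective geometry. Their quiver versions, the graded twisted
Calabi-Yau algebras \cite{RR1}, play the same role for orbifolds, for
noncommutative resolutions and in higher Auslander-Reiten theory. Both classes
are defined by homological conditions. A commutative regular local ring is a
domain, and one of the oldest problems in the noncommutative theory is

\medskip

\centerline{\it to decide whether regularity excludes zero divisors.}

\medskip

Artin, Tate and Van den Bergh conjectured that a connected regular algebra of
finite Gelfand-Kirillov (GK) dimension is a domain \cite{ATV}. Reyes and
Rogalski expect regular algebras of finite GK-dimension on a quiver to be
similarly well behaved \cite[Introduction]{RR2}. An algebra with nontrivial
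idempotents is never a domain, so on a quiver one hopes instead that an
indecomposable regular algebra is prime. The least that one could hope for is
that it is semiprime, and this leads to the problem

\medskip

{\it to decide whether a graded Calabi-Yau algebra of finite GK-dimension can
have a nonzero nilpotent ideal.}

\medskip

The evidence so far has been on the side of the conjecture. Artin, Tate and
Van den Bergh proved it for noetherian algebras of dimension at most four
\cite[3.9]{ATV}. Levasseur proved it for Auslander regular algebras
\cite{Lev}, and Stafford and Zhang for noetherian PI algebras \cite{SZ}.
Zhang showed that connected regular algebras of dimension two are domains even
when they grow exponentially \cite{Zh}, and the conjecture has also been
considered with no growth condition \cite{Re}. On quivers, regular algebras of
dimension at most two and finite GK-dimension are noetherian \cite{RR1}.

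The base field $k$ has characteristic zero, and graded algebras are
$\mathbb N$-graded and locally finite. We solve the second problem above.

\begin{maintheorem}
\label{thm1}
For every $d\geq 5$ there is an indecomposable graded Calabi-Yau algebra
$\Lambda$ of dimension $d$, with $\GKdim\Lambda=d$, that has a nonzero ideal
of square zero. Its quiver has ten vertices, and its Hilbert series is
\[
H_\Lambda(t)=\frac{619+16076\,t+40626\,t^2+16076\,t^3+619\,t^4}{(1-t)^d}.
\]
\end{maintheorem}

Thus $\Lambda$ has exactly the growth that one expects of a regular algebra,
and yet it is not semiprime.

The same algebras bear on a second problem. Coherence of higher preprojective
algebras is what makes noncommutative projective geometry available in higher
Auslander-Reiten theory \cite{Mi1,Mi2,HIO}, and it has been asked whether it
is automatic. It holds for connected regular algebras of dimension two
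\cite{Pi}. Counterexamples of exponential growth are known in higher
dimension; see \cite{Ge}. Polynomial growth does not restore coherence.

\begin{maintheorem}
\label{thm2}
The algebras in Theorem~\ref{thm1} are neither left nor right coherent, in
the graded or the ungraded sense. For $d=5$, the algebra $\Lambda$ is the
preprojective algebra of a $4$-representation infinite algebra.
\end{maintheorem}

If one keeps connectedness and gives up polynomial growth, then zero divisors
and incoherence appear in dimension three. By \cite{Zh,Pi} this is the lowest
possible dimension.

\begin{maintheorem}
\label{thm3}
There is a connected Koszul Calabi-Yau algebra of dimension three, with eight
generators and of exponential growth, that has nonzero nilpotent elements and
is not right coherent.
\end{maintheorem}

Theorem~\ref{thm3} is elementary, and Theorem~\ref{thm1} is the main result.
Together they show that neither of the two standing hypotheses in the domain
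conjecture can be removed. We do not settle the conjecture for algebras that
are both connected and of finite GK-dimension.

We share our attention to Frobenius Ext-algebras with the work of Lu, Palmieri, Wu and Zhang on regular algebras
of dimension four \cite{LPWZ}. They begin with a Frobenius
$A_\infty$-algebra, read off relations from its multiplications by a theorem
of Keller, and then test whether the resulting algebra is regular. Since they
are looking for domains, they discard the solutions whose relations factor.
Our connected example has such a relation. For Theorem~\ref{thm3} the Frobenius algebra is given
by a cubic form, and the test is the diamond lemma, as in \cite{LPWZ}. For
Theorem~\ref{thm1} the Frobenius
algebra is a trivial extension \cite{Se,Ke2}, and we check regularity in a
derived category.

The main step is to add one vertex to a well-behaved regular algebra, along a
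module $M$ that has the self-extensions of a $3$-sphere and is orthogonal to
its forward translates under the inverse Serre functor. Modules with such
self-extensions are called spherelike in \cite{HKP}, and the effect on the
Serre functor resembles a spherical twist \cite{ST}. The use of an infinite
orbit was suggested by na\"\i ve noncommutative blowing up \cite{KRS}. We find
$M$ among modules over logarithmic differential operators on $\PP^2$.

The paper is laid out as follows. Section~\ref{sec1} fixes definitions.
Section~\ref{sec2} treats cubic forms and the connected example, and
Section~\ref{sec3} treats trivial extensions. In Section~\ref{sec4} we give
conditions under which a vertex can be added, and criteria for the result to
have a nilpotent ideal and to be incoherent. Sections~\ref{sec5} and
\ref{sec6} produce an algebra and a module that meet these conditions. The
main theorems are proved in Section~\ref{sec7}. An appendix proves a standard
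lemma on quotient categories in the form that we need.

\section{Regular algebras on quivers}
\label{sec1}

This section collects the definitions. Modules are right modules unless we
say otherwise, and $V^{\#}$ is the $k$-linear dual of $V$. For a graded
algebra $A$, let $\bar A$ be the quotient of $A$ by its graded Jacobson
radical, and let $E(A)=\Ext^*_A(\bar A,\bar A)$. A finite-dimensional algebra
is regarded as graded in degree zero.

\begin{definition}
\label{def1.1}
Let $A$ be a graded algebra.
\begin{enumerate}
\item $A$ is \emph{regular of dimension $d$} if it has graded global dimension
$d$, the groups $\Ext^i_A(\bar A,A)$ vanish for $i\neq d$, and
$\Ext^d_A(\bar A,A)$ is an invertible $\bar A$-bimodule.
\item $A$ is \emph{Calabi-Yau of dimension $d$} if it has a finite resolution
by finitely generated projective $A^e$-modules, the groups
$\Ext^i_{A^e}(A,A^e)$ vanish for $i\neq d$, and $\Ext^d_{A^e}(A,A^e)\cong A$
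as bimodules.
\end{enumerate}
\end{definition}

Condition (1) is called generalized Artin-Schelter regularity in \cite{RR1}.
For connected algebras it is the definition of \cite{ASc} without the growth
condition. A graded Calabi-Yau algebra is regular \cite[Theorem 5.15]{RR1}.
The tensor product of Calabi-Yau algebras is Calabi-Yau, and the dimensions
add \cite[Section 4]{RR1}.

A ring is \emph{right coherent} if its finitely generated right ideals are
finitely presented. For graded coherence one considers only graded ideals. If
the right annihilator $\rann(f)$ of a homogeneous element $f$ is not finitely
generated, then $fA$ is not finitely presented, and both kinds of coherence
fail.

\section{Frobenius algebras from cubic forms}
\label{sec2}

In this section we consider a Frobenius algebra
with no higher multiplications; compare \cite{LPWZ}.

Let $V$ have basis $x_1,\dots,x_s$, and let $w\in V^{\otimes 3}$ be invariant
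under cyclic permutations. Then
\begin{equation}
\label{E2.1}
w=\sum_i x_i r_i=\sum_i r_i x_i
\end{equation}
for unique $r_i\in V^{\otimes2}$. Assume that the $r_i$ are linearly
independent, and let $R$ be their span. Define
\[
E_w=k\oplus V^{\#}\oplus R^{\#}\oplus k .
\]
The product $V^\#\otimes V^\#\to R^\#$ is restriction, and the products of
$V^\#$ with $R^\#$, in either order, are given by evaluation on $w$. By
\eqref{E2.1}, $E_w$ is an associative Frobenius algebra.

Keller's theorem \cite[Theorem 2.2]{LPWZ} says that the multiplications of an
Ext-algebra, restricted to $\Ext^1$, are dual to the inclusions of the spaces
of relations. So the candidate for an algebra with Ext-algebra $E_w$ is
$T(V)/(R)$. If some variable occurs in just one cyclic word of $w$, and only
once there, then this candidate has a monomial relation.

Take $s=8$, and let $w$ be the sum of the three cyclic permutations of
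\[
x_1x_3x_4+x_1x_4x_5+x_1x_5x_2+x_1x_7x_7+x_2x_4x_3+x_2x_5x_6
+x_2x_7x_8-x_2x_8x_7 .
\]
The relations are
\begin{align*}
r_1&=x_3x_4+x_4x_5+x_5x_2+x_7^2, &
r_5&=x_1x_4+x_2x_1+x_6x_2,\\
r_2&=x_1x_5+x_4x_3+x_5x_6+x_7x_8-x_8x_7, &
r_6&=x_2x_5,\\
r_3&=x_2x_4+x_4x_1, &
r_7&=x_1x_7-x_2x_8+x_7x_1+x_8x_2,\\
r_4&=x_1x_3+x_3x_2+x_5x_1, &
r_8&=x_2x_7-x_7x_2 .
\end{align*}
Let $A=k\langle x_1,\dots,x_8\rangle/(r_1,\dots,r_8)$. Order words by length,
and then lexicographically with $x_1>\dots>x_8$. Each $r_i$ is displayed with
its leading word first. Call a word \emph{standard} if it contains none of
these eight leading words.

\begin{proposition}
\label{prop2.1}
The standard words form a basis of $A$. The algebra $A$ is Koszul with
$E(A)\cong E_w$, and it is Calabi-Yau of dimension three. Its Hilbert series is
$1/(1-8t+8t^2-t^3)$.
\end{proposition}

\begin{proof}
The leading words are distinct, and their only overlap is $x_1x_3x_4$. By
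\eqref{E2.1},
\[
x_1r_1-r_4x_4=\sum_{i\neq4}r_ix_i-\sum_{i\neq1}x_ir_i .
\]
Every term on the right has leading word smaller than $x_1x_3x_4$. So the
overlap is resolvable, and the first assertion follows from the diamond lemma
\cite[1.2]{Be}.

Thus $A$ is a PBW algebra. It is therefore Koszul, and its quadratic dual
$E(A)$ has a basis indexed by the words in which every two consecutive letters
form a leading word \cite[Chapter 4]{PP}. There are $1,8,8,1$ such words of
lengths $0,1,2,3$, and no longer ones. This gives the Hilbert series. It also
shows that $V\otimes R\cap R\otimes V=kw$, so $E(A)\cong E_w$.

A Koszul algebra with a finite-dimensional Frobenius dual is regular
\cite[Proposition 5.10]{Sm}. Moreover, the Koszul bimodule resolution of $A$
is the self-dual complex attached to the potential $w$ in
\cite[Section 4]{Bo}. Hence $A$ is Calabi-Yau.
\end{proof}

\begin{proposition}
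\label{prop2.2}
The element $x_5x_2$ of $A$ is nonzero and has square zero. The right ideal
$\rann(x_2)$ is not finitely generated.
\end{proposition}

\begin{proof}
The word $x_5x_2$ is standard, and its square vanishes by $r_6$.

No leading word begins with $x_4$, $x_5$ or $x_7$. So every $a\in A$ is
uniquely a finite sum
\[
a=\sum_{j\geq0}x_7^j(x_4a_j+x_5b_j+c_j),
\]
where $a_j,b_j\in A$, and $c_j$ is a combination of standard words, possibly
empty, that do not begin with $x_4$, $x_5$ or $x_7$. By $r_8$, $r_3$ and $r_6$,
\[
x_2a=\sum_{j\geq0}x_7^j(-x_4x_1a_j+x_2c_j).
\]
The words occurring in $x_2c_j$ are standard. Hence $x_2a=0$ if and only if
$c_j=0$ and $x_1a_j=0$ for all $j$. Therefore
\[
\rann(x_2)=\bigoplus_{j\geq0}x_7^j\bigl(x_4\rann(x_1)\oplus x_5A\bigr),
\]
which is an infinite direct sum of nonzero right ideals.
\end{proof}

Producing an infinitely generated annihilator from a zero relation and a
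commutation relation is a familiar device; compare \cite{Pi}.

\section{Frobenius algebras from trivial extensions}
\label{sec3}

We turn to a source of Frobenius Ext-algebras with several vertices. A
finite-dimensional algebra $C$ is \emph{directed} if it is the quotient of the
path algebra of an acyclic quiver by an admissible ideal. Then $C$ has finite
global dimension, and $\Db(C)=\Db(\operatorname{mod}C)$ has the Serre functor
$\nu_C=-\Lot_CC^\#$; see \cite{Ha}.

Fix $n\geq2$. The trivial extension $E(C)\oplus E(C)^\#[-n-1]$ is a Frobenius
$A_\infty$-algebra for every directed $C$ \cite{Se}, so no Stasheff identities
have to be solved. What must be tested is whether it is the Ext-algebra of an
ordinary algebra. Put
\[
\Theta_C=\RHom_C(C^\#,C)[n],\qquad F_C=\nu_C^{-1}[n]=-\Lot_C\Theta_C,\qquad
\theta_C=H^0(\Theta_C).
\]
Following \cite{HIO}, $C$ is \emph{$n$-representation infinite} if $F_C^i(C)$
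is a module, that is, has cohomology only in degree zero, for all $i\geq0$.
(The case $i=1$ forces the global dimension to be $n$.) The \emph{preprojective
algebra} is the tensor algebra $\Pi(C)=T_C(\theta_C)$, graded by tensor
length. If $C$ is $n$-representation infinite, then $\Pi(C)_i\cong F_C^i(C)$.

The next result, which is known \cite{Ke2,MM,HIO}, says that such a $C$ passes
the test.

\begin{proposition}
\label{prop3.1}
Let $C$ be directed and $n$-representation infinite, and let $\Pi=\Pi(C)$.
\begin{enumerate}
\item $E(\Pi)\cong E(C)\oplus E(C)^\#[-n-1]$, and this algebra is Frobenius.
\item $\Pi$ is regular of dimension $n+1$.
\item $\Pi$ is Calabi-Yau of dimension $n+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By hypothesis $\theta_C\otimes_C\Pi=\Theta_C\Lot_C\Pi$. Let $X$ be a
$C$-module, viewed as a $\Pi$-module in degree zero. Tensor $X$ with the exact
sequence $0\to\theta_C\otimes_C\Pi(-1)\to\Pi\to C\to0$, and take
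degree-preserving maps into $Y(j)$, where $Y$ is a graded $\Pi$-module. We get
a natural triangle
\[
\RHom_{\gr\Pi}(X,Y(j))\to\RHom_C(X,Y_j)\to\RHom_C(F_CX,Y_{j+1})\to .
\]
By Serre duality,
$\RHom_C(F_CX,X')[-1]\cong\RHom_C(X',X)^\#[-n-1]$.

For $X=Y=\bar C$, the first term of the triangle has cohomology $E(C)$ when
$j=0$, and $E(C)^\#[-n-1]$ when $j=-1$. It vanishes for all other $j$. By
naturality the second summand is the dual bimodule of $E(C)$, and it has square
zero for reasons of degree. This proves (1), and shows that $\Pi$ has graded
global dimension $n+1$.

For $Y=\Pi$ and $j\geq0$, the second map of the triangle is induced by the
equivalence $F_C$, so it is an isomorphism. Only $j=-1$ contributes, and we
obtain $\RHom_\Pi(\bar C,\Pi)\cong\bar C^\#(1)[-n-1]$. This proves (2).

Keller's theorem \cite[Theorem 4.8]{Ke2} says that the derived tensor algebra
of $\Theta_C$ over $C$ is homologically smooth and $(n+1)$-Calabi-Yau. Under
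our hypothesis it is quasi-isomorphic to $\Pi$. This proves (3); see also
\cite[Theorem 4.35]{HIO}.
\end{proof}

\section{Adding a vertex}
\label{sec4}

In this section $B$ is a directed $n$-representation infinite algebra, and
$F=F_B$. We enlarge $E(B)$ by one idempotent and by the $E(B)$-module
$\Ext^*_B(M,\bar B)[-1]$, for a suitable $B$-module $M$. The enlarged algebra
is $E(C)$, where
\[
C=\begin{pmatrix}B&0\\ M&k\end{pmatrix},\qquad
e=\begin{pmatrix}0&0\\ 0&1\end{pmatrix}.
\]
The following conditions ensure that $C$ still passes the test of
Section~\ref{sec3}.

\begin{definition}
\label{def4.1}
A finite-dimensional $B$-module $M$ is \emph{admissible} if
\begin{enumerate}
\item[(M1)] $F^iM$ is a module for all $i\geq0$;
\item[(M2)] $\Ext^j_B(M,F^iB)=0$ for all $i\geq 0$ and $j\neq n-1$;
\item[(M3)] $\RHom_B(M,M)\cong k\oplus k[1-n]$, and $\RHom_B(M,F^iM)=0$ for all
$i\geq1$.
\end{enumerate}
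\end{definition}

Fix an admissible $M$. The algebra $C$ is directed. Put $G=F_C$ and $P=eC$.
Then $M=P(1-e)$ is a submodule of $P$, and $S=P/M$ is simple. Since $Ce=ke$,
we have $\nu_CP=S$.

We identify $B$ with both $(1-e)C$ and $C/CeC$. So $\Db(B)$ is the full
subcategory of those $X\in\Db(C)$ with $Xe=0$. The inclusion has right adjoint
$X\mapsto X(1-e)$ and left adjoint $\rho=-\Lot_CB$.

\begin{lemma}
\label{lem4.2}
There is a natural isomorphism $\rho(GX)\cong F(X(1-e))$ for $X\in\Db(C)$.
There are triangles
\begin{gather}
\label{E4.1}
\RHom_B(M,X)[n-1]\otimes_kP\to GX\to FX\to\qquad(X\in\Db(B)),\\
\label{E4.2}
P\to GP\to FM\to .
\end{gather}
\end{lemma}

\begin{proof}
For $X\in\Db(C)$ and $X'\in\Db(B)$, adjunction and Serre duality give
\[
\Hom_B(\rho\nu_C^{-1}X,X')\cong\Hom_C(X',X)^\#\cong\Hom_B(X',X(1-e))^\#
\cong\Hom_B(\nu_B^{-1}(X(1-e)),X').
\]
This proves the first assertion. Next,
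$(GX)e=\RHom_C(P,\nu_C^{-1}X)[n]\cong\RHom_C(S,X)[n]$. So the exact sequence of
bimodules $0\to Ce\otimes_keC\to C\to B\to0$ gives a triangle
\[
\RHom_C(S,X)[n]\otimes_kP\to GX\to F(X(1-e))\to .
\]
We compute its first term from $0\to M\to P\to S\to0$. If $X\in\Db(B)$, then
$\RHom_C(P,X)=0$, so $\RHom_C(S,X)\cong\RHom_B(M,X)[-1]$. This gives
\eqref{E4.1}. If $X=P$, then the map
\[
k=\RHom_C(P,P)\to\RHom_C(M,P)=\RHom_B(M,M)
\]
sends $1$ to the identity. By (M3), $\RHom_C(S,P)\cong k[-n]$. This gives
\eqref{E4.2}.
\end{proof}

Define
\[
m(t)=\sum_{i\geq0}\dim(F^iM)\,t^i,\qquad
v(t)=\sum_{i\geq0}\dim\Ext^{n-1}_B(M,F^iB)\,t^i .
\]

\begin{proposition}
\label{prop4.3}
The algebra $C$ is $n$-representation infinite. Let $\Lambda=\Pi(C)$, let
$\eps\in B$ be an idempotent, and let $i\geq0$. Then
\begin{enumerate}
\item $\dim e\Lambda_ie=1$ and
$\dim e\Lambda_i\eps=\sum_{j=0}^i\dim(F^jM)\eps$;
\item $\dim\eps\Lambda_ie=\sum_{j=0}^{i-1}\dim\Ext^{n-1}_B(M,F^j(\eps B))$;
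\item $H_\Lambda(t)=H_{\Pi(B)}(t)+(1+m(t))(1+t\,v(t))/(1-t)$;
\item $\Lambda/\Lambda e\Lambda\cong\Pi(B)$, by an isomorphism that is the
identity on $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (M3) and \eqref{E4.1}, $G(F^iM)\cong F^{i+1}M$ for $i\geq1$. Applying $G^i$
to \eqref{E4.2} therefore gives a triangle
\[
G^iP\to G^{i+1}P\to F^{i+1}M\to .
\]
By (M1) and induction, $G^iP$ is a module, and it has a filtration with factors
$P,FM,\dots,F^iM$.

Let $Q=\eps B$ and $V_j=\Ext^{n-1}_B(M,F^jQ)$. For $0\leq j<i$, apply
$G^{i-1-j}$ to the triangle \eqref{E4.1} for $X=F^jQ$. By (M2) we get
\[
V_j\otimes_kG^{i-1-j}P\to G^{i-j}F^jQ\to G^{i-1-j}F^{j+1}Q\to .
\]
Since $F^iQ$ is a module, descending induction on $j$ shows that $G^iQ$ is a
module. It has a filtration whose factors are $F^iQ$ and the modules
$V_j\otimes_kG^{i-1-j}P$ for $0\leq j<i$.

As $C=B\oplus P$, the algebra $C$ is $n$-representation infinite. Since
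$e\Lambda_i\cong G^iP$ and $\eps\Lambda_i\cong G^iQ$, the two filtrations give
(1), (2) and (3).

Finally, $\Lambda/\Lambda e\Lambda$ is the tensor algebra over $B$ of
\[
\theta_C/(Ce\theta_C+\theta_CeC)=(1-e)\theta_C\otimes_CB=H^0(\rho GB).
\]
By Lemma~\ref{lem4.2} this is $H^0(FB)=\theta_B$. The isomorphism is natural,
so it is an isomorphism of bimodules. This proves (4).
\end{proof}

The corner $e\Lambda e$ is thus very small. The next two propositions show
how this leads to nilpotent ideals and to incoherence.

\begin{proposition}
\label{prop4.4}
Let $Z$ be a nonzero submodule of $M$ such that $\RHom_B(M,F^iZ)=0$ for all
$i\geq0$. View $Z$ as a subset of $eC\subset\Lambda$. Then $Z\Lambda e=0$, and
$\Lambda Z\Lambda$ is a nonzero ideal of square zero.
\end{proposition}

\begin{proof}
By \eqref{E4.1} and induction, $G^iZ\cong F^iZ$ for all $i\geq0$. In particular
$(G^iZ)e=0$. Now $Z\Lambda_i$ is a quotient of
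$Z\otimes_C\Lambda_i=H^0(G^iZ)$, so $Z\Lambda_ie=0$. Since $Z=eZ$, it follows
that $Z\Lambda Z=0$.
\end{proof}

\begin{proposition}
\label{prop4.5}
Let $\eps,\eps'\in B$ be idempotents, and let $f\in\eps'B\eps$.
\begin{enumerate}
\item Suppose that left multiplication by $f$ is injective on $\eps\Pi(B)$, and
that $\dim\eps\Lambda_ie-\dim\eps'\Lambda_ie$ tends to $+\infty$ with $i$. Then
the right annihilator of $f$ in $\Lambda$ is not finitely generated.
\item Suppose that right multiplication by $f$ is injective on $\Pi(B)\eps'$,
and that $\dim e\Lambda_i\eps'-\dim e\Lambda_i\eps$ tends to $+\infty$ with $i$.
Then the left annihilator of $f$ in $\Lambda$ is not finitely generated.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $\rann(f)=(1-\eps)\Lambda\oplus K$, where $K$ is the kernel of
$f:\eps\Lambda\to\eps'\Lambda$. By the first hypothesis and
Proposition~\ref{prop4.3}(4), $K\subset\Lambda e\Lambda$. If $K$ is finitely
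generated, then $K\subset\sum_{j=1}^s c_je\Lambda$ for finitely many
homogeneous elements $c_j$. Hence $Ke\subset\sum_jc_je\Lambda e$, and
$\dim K_ie\leq s$ for all $i$ by Proposition~\ref{prop4.3}(1). But
$\dim K_ie\geq\dim\eps\Lambda_ie-\dim\eps'\Lambda_ie$, a contradiction.

(2) The same argument applies with the two sides exchanged.
\end{proof}

\section{Differential operators on the plane}
\label{sec5}

It remains to find $B$, $M$ and $Z$. In this section we set up the category
in which they live, and compute the morphisms that we need.

Let $U$ be the algebra with generators $x_0,x_1,x_2,p_1,p_2,h$, which commute
except that
\[
p_1x_1-x_1p_1=p_2x_2-x_2p_2=h .
\]
It is the enveloping algebra of a nilpotent Lie algebra, so it is a noetherian
domain with a basis of ordered monomials. We grade it by $\Z^2$:
\[
\deg x_i=(1,0),\qquad\deg p_i=(-1,1),\qquad\deg h=(0,1).
\]
Write $k[x]=k[x_0,x_1,x_2]$ and $\PP^2=\operatorname{Proj}k[x]$. Let
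$L\subset\PP^2$ be the line $x_0=0$. In this section, modules over $U$ and over
the sheaf $\cR$ below are left modules.

For a bigraded $U$-module $X$, put $\widetilde X=\bigoplus_m\widetilde X_m$,
where $\widetilde X_m$ is the sheaf on $\PP^2$ associated to the graded
$k[x]$-module $\bigoplus_aX_{(a,m)}$. The elements of $k[x]$ act locally
ad-nilpotently on $U$, so they generate Ore sets. Hence $\cR=\widetilde U$ is a
sheaf of graded rings with $\cR_0=\cO$, and $X\mapsto\widetilde X$ is an exact
functor to graded $\cR$-modules. The sections of $\cR$ over the standard affine
charts are noetherian domains. The sheaf $\cR/h\cR$ is the commutative algebra
$\operatorname{Sym}(\cO(1)^{\oplus2})$. Therefore
\begin{equation}
\label{E5.1}
\text{the $\cO$-bimodule $\cR_c$ has a filtration with factors
$\cO(j)^{\oplus(j+1)}$, $0\leq j\leq c$.}
\end{equation}
Geometrically, $\cR$ is the Rees algebra of the differential operators on
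$\PP^2$ that are logarithmic along $L$.

Let $\gr\cR$ be the category of coherent graded $\cR$-modules. The bimodule
$\cO(a,b)=\widetilde{U(a,b)}$ is invertible, since locally it is generated by a
power of some $x_i$. Tensoring with it is an autoequivalence $Y\mapsto Y(a,b)$,
and $Y(a,b)_m=\cO(a)\otimes Y_{m+b}$. For a vector bundle $\cF$, put
$I(\cF)=\cR\otimes_\cO\cF$. Then $I(\cO)=\cO(0,0)$ and
$I(\cF)(a,0)\cong I(\cF(a))$. By adjunction,
\begin{equation}
\label{E5.2}
\RHom_{\gr\cR}(I(\cF)(0,-m),Y)\cong\RG(\PP^2,\cF^\vee\otimes Y_m).
\end{equation}

Each of the sequences $(p_1,p_2,h)$, $(x_0,p_1,p_2)$ and $(p_1,p_2)$ generates
a commutative polynomial subring over which $U$ is free. For such a sequence
$y$, the module $U/Uy=U/\sum_iUy_i$ has a Koszul resolution. The three
quotients are $k[x]$, $k[x_1,x_2,h]$ and $k[x][h]$, and $p_i$ acts on the last
two as $h\,\partial/\partial x_i$. Let $\cK$, $\cM$ and $\cZ$ be the
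corresponding $\cR$-modules. Thus $\cK$ is $\cO$ placed in degree zero, and
\[
\cM_m=\cO_L,\qquad\cZ_m=\cO\qquad(m\geq0).
\]
For $Y\in\gr\cR$, the space $H^q_*(Y)=\bigoplus_{a,m}H^q(\PP^2,Y_m(a))$ is a
bigraded $U$-module. By \eqref{E5.2}, the Koszul resolution gives a spectral
sequence
\begin{equation}
\label{E5.3}
H^r\bigl(y;H^q_*(Y)\bigr)\Longrightarrow
\bigoplus_{\lambda\in\Z^2}\Ext^{r+q}_{\gr\cR}\bigl(\widetilde{U/Uy},Y(\lambda)\bigr).
\end{equation}
The left side is Koszul cohomology. In degree $\lambda$, the term of the Koszul
complex indexed by a subset $J$ of $y$ is the component of $H^q_*(Y)$ of degree
$\lambda+\sum_{y_i\in J}\deg y_i$.

Call $N\in\gr\cR$ \emph{torsion} if $N_m=0$ for $m\gg0$. Form the Verdier
quotient of $\Db(\gr\cR)$ by the complexes with torsion cohomology. Let $\Y$ be
the thick subcategory of this quotient generated by all the $\cO(a,b)$. It is
stable under the shifts $(a,b)$, and it contains $\cM$, $\cZ$ and every
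$I(\cF)$. From now on, $\Hom$ and $\RHom$ without a subscript are taken in
$\Y$. Multiplication by $h$ gives
\begin{equation}
\label{E5.4}
\cM\cong\cM(0,1),\qquad\cZ\cong\cZ(0,1)\qquad\text{in }\Y .
\end{equation}
Since $\cK$ is torsion, its Koszul resolution
\begin{equation}
\label{E5.5}
\cO(2,-3)\to\cO(1,-2)^{\oplus2}\oplus\cO(2,-2)\to
\cO(1,-1)^{\oplus2}\oplus\cO(0,-1)\to\cO(0,0)
\end{equation}
is zero in $\Y$.

\begin{lemma}
\label{lem5.1}
Let $\cF$ and $\cF'$ be vector bundles on $\PP^2$.
\begin{enumerate}
\item If $b'-b\geq-2$, then
$\RHom(I(\cF)(0,b),I(\cF')(0,b'))\cong
\RG(\cF^\vee\otimes\cR_{b'-b}\otimes\cF')$. In particular this is zero when
$b'-b$ is $-1$ or $-2$.
\item If $m\geq0$, then
$\RHom(I(\cF)(0,-m),\cM(a,0))\cong\RG(\cF^\vee\otimes\cO_L(a))$ and
$\RHom(I(\cF)(0,-m),\cZ(a,0))\cong\RG(\cF^\vee(a))$.
\item $\RHom(\cO(a,b),\cO(a',b-3))\cong\RG(\cO(a'-a-2))[-2]$.
\end{enumerate}
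In \textup{(1)} and \textup{(2)}, the morphisms in $\Y$ are the same as those
in $\Db(\gr\cR)$.
\end{lemma}

\begin{proof}
Call $Y$ \emph{$m$-saturated} if $\RHom_{\gr\cR}(\cK,Y(a,j))=0$ for all $a$ and
all $j\geq m$. By Lemma~\ref{lemA.1} and \eqref{E5.2}, parts (1) and (2) and
the last assertion will follow once we know that $I(\cF')$ is $(-2)$-saturated,
and that $\cM$ and $\cZ$ are $0$-saturated. We use \eqref{E5.3} with
$y=(p_1,p_2,h)$.

The \v Cech complex of $I(\cF')$ on the standard charts is obtained from that
of $\cF'$ by applying the exact functor $U\otimes_{k[x]}-$. Hence
\[
H^q_*(I(\cF'))\cong k[p_1,p_2,h]\otimes_k\bigoplus_aH^q(\cF'(a))
\]
as a $k[p_1,p_2,h]$-module. Its Koszul cohomology is concentrated in $r=3$, and
in degrees $\lambda=(a,-3)$. So $I(\cF')$ is $(-2)$-saturated. For $Y=\cM$ or
$\cZ$, the map $h:Y_j\to Y_{j+1}$ is bijective for $j\geq0$. So the Koszul
complex is acyclic in every degree $(a,j)$ with $j\geq0$.

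For (3), shift \eqref{E5.5} by $(a,b)$ and apply $\RHom(-,\cO(a',b-3))$. The
two middle terms contribute nothing by (1), and the leftmost term contributes
$\RG(\cO(a'-a-2))$.
\end{proof}

The next lemma is the source of the orthogonality in (M3). It reflects the
fact that the Euler operator normal to $L$ acts on $\cO_L(a)$ by a scalar that
determines $a$.

\begin{lemma}
\label{lem5.2}
We have
\[
\RHom(\cM,\cM(a,0))\cong
\begin{cases}
k\oplus k[-3]&\text{if }a=0,\\
k[-1]\oplus k[-4]&\text{if }a=-1,\\
0&\text{otherwise.}
\end{cases}
\]
Also $\RHom(\cM,\cZ(a,0))=0$ for $a\neq-1$.
\end{lemma}

\begin{proof}
The Koszul resolution of $\cM$ involves only modules $\cO(a',-m)$ with
$m\geq0$. By Lemma~\ref{lem5.1} we may therefore compute in $\Db(\gr\cR)$, using
\eqref{E5.3} with $y=(x_0,p_1,p_2)$ and $\lambda=(a,0)$. Put
$W_i^+=k[x_i]$ and $W_i^-=k[x_i^{\pm1}]/k[x_i]$. The nonzero cohomology modules
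are
\begin{align*}
H^0_*(\cM)&=(k\otimes W_1^+\otimes W_2^+)[h], &
H^1_*(\cM)&=(k\otimes W_1^-\otimes W_2^-)[h],\\
H^0_*(\cZ)&=(W_0^+\otimes W_1^+\otimes W_2^+)[h], &
H^2_*(\cZ)&=(W_0^-\otimes W_1^-\otimes W_2^-)[h].
\end{align*}
In the degrees $(a,0)$ we may cancel the powers of $h$. Each Koszul complex is
then a tensor product of three two-term complexes, whose differentials are
$x_0$, $\partial/\partial x_1$ and $\partial/\partial x_2$.

Since $k$ has characteristic zero, the complex given by $\partial/\partial x_i$
on $W_i^+$ has cohomology $k$, spanned by $1$, in position $r=0$. On $W_i^-$ it
has cohomology $k$, spanned by $x_i^{-1}$, in position $r=1$. As $p_i$ has
first degree $-1$, both classes contribute $0$ to $a$.

The zero map $x_0$ on $k$ gives one class with $(r,a)=(0,0)$ and one with
$(r,a)=(1,-1)$. The map $x_0$ on $W_0^+$ gives one class, with
$(r,a)=(1,-1)$. On $W_0^-$ it gives one class, with $(r,a)=(0,-1)$.

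So for $\cZ$ only $a=-1$ occurs. For $\cM$ there are classes of total degrees
$0$ and $3$ when $a=0$, and of total degrees $1$ and $4$ when $a=-1$. There is
no room for differentials in \eqref{E5.3}.
\end{proof}

\section{The algebra $B$ and the module $M$}
\label{sec6}

We now identify $\Y$ with the derived category of a $4$-representation
infinite algebra, and check the hypotheses of Section~\ref{sec4}. Let $\Omega$
be the cotangent bundle of $\PP^2$, and put
\[
\cE=\cO(-1)\oplus\Omega(1)\oplus\cO,\qquad
T=\bigoplus_{m=0}^2I(\cE)(0,-m),\qquad B=\End(T).
\]
Let $\Phi$ be the autoequivalence $Y\mapsto Y(1,3)$ of $\Y$, and put
\[
M=\cM(-1,0),\qquad Z=\cZ(-1,0).
\]
By \eqref{E5.4}, $\Phi^iM\cong\cM(i-1,0)$ and $\Phi^iZ\cong\cZ(i-1,0)$ for all
$i\in\Z$.

We use the following standard facts about $\PP^2$; see \cite{OSS}. The three
summands of $\cE$ form a full exceptional collection. The bundle $\Omega(j)$
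has no higher cohomology for $j\geq1$, it has no cohomology at all for $j=1$,
and $H^2(\Omega(j))=0$ for $j\geq0$. The bundle $\Omega(2)\cong\Omega(1)^\vee$
is globally generated, and it restricts to $\cO_L(1)\oplus\cO_L$ on $L$.

\begin{lemma}
\label{lem6.1}
For $j\geq0$, the bundle $\cE^\vee\otimes\cE(j)$ has no higher cohomology, and
its space of sections has dimension $\chi_j=8(j+1)(j+2)-4$.
\end{lemma}

\begin{proof}
Its summands are line bundles of degree at least $-1$, copies of $\Omega(j+1)$
and $\Omega(j+2)$, and $\Omega^\vee\otimes\Omega(j)$. For the last one, use the
Euler sequence
\[
0\to\Omega(j)\to\Omega(j+1)^{\oplus3}\to\Omega^\vee\otimes\Omega(j)\to0 .
\]
In the Grothendieck group $[\cE]=4+[\cO(-1)]-[\cO(1)]$. Hence
$[\cE^\vee\otimes\cE]=18-[\cO(2)]-[\cO(-2)]$, which gives $\chi_j$.
\end{proof}

\begin{proposition}
\label{prop6.2}
The algebra $B$ is directed and indecomposable, with nine vertices, and
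$\RHom(T,-)$ is an equivalence $\Y\to\Db(B)$. For $i\geq0$, the complex
$\RHom(T,\Phi^iT)$ has cohomology only in degree zero, of dimension
\begin{equation}
\label{E6.1}
a_i=\sum_{m,m'=0}^{2}\ \sum_{j=0}^{3i+m-m'}(j+1)\,\chi_{i+j} .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem5.1}(1),
\[
\RHom(T,\Phi^iT)\cong\bigoplus_{m,m'=0}^2
\RG(\cE^\vee\otimes\cR_{3i+m-m'}\otimes\cE(i)).
\]
The last assertion now follows from \eqref{E5.1} and Lemma~\ref{lem6.1}.

Order the nine summands of $T$ by decreasing $m$, and then as in $\cE$. By
Lemma~\ref{lem5.1}(1) they form an exceptional collection, so $B$ is directed.
The nonzero maps $\cO(-1)\to\Omega(1)\to\cO$ and the maps given by $h$ show that
its quiver is connected.

The functor $I$ is exact. So for each $b$, the objects $I(\cF)(0,b)$, with
$\cF$ in a full exceptional collection on $\PP^2$, generate all the $\cO(a,b)$
with $a\in\Z$. By \eqref{E5.5}, these objects for any three consecutive values
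of $b$ generate $\Y$. Thus $T$ is a tilting object in the algebraic
triangulated category $\Y$, and the equivalence follows from
\cite[Theorem 4.3]{Ke1}.
\end{proof}

We identify $\Y$ with $\Db(B)$, and write $\nu$ for its Serre functor and
$F=\nu^{-1}[4]$. We label the vertices of $B$ by the pairs $(\cF,m)$, where
$\cF$ is one of the three summands of $\cE$ and $m\in\{0,1,2\}$.

By Lemma~\ref{lem5.1}(2), the component of $\Phi^iM$ at the vertex $(\cF,m)$ is
\begin{equation}
\label{E6.2}
\begin{cases}
\RG(\cO_L(i))&\text{if }\cF=\cO(-1),\\
\RG(\cO_L(i)\oplus\cO_L(i-1))&\text{if }\cF=\Omega(1),\\
\RG(\cO_L(i-1))&\text{if }\cF=\cO .
\end{cases}
\end{equation}
In particular $M$ is a $B$-module of dimension six, whose components have
dimension at most one.

\begin{lemma}
\label{lem6.3}
Let $X$ be $M$ or an indecomposable summand of $T$. Then $F^iX\cong\Phi^iX$ for
all $i\in\Z$.
\end{lemma}

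\begin{proof}
A Serre functor commutes with every autoequivalence. So it is enough to show
that $\Sigma=\Phi F^{-1}$ fixes $X$ up to isomorphism.

We begin with the objects $\cO(a,b)$. The nine objects $\cO(a',b')$ with
$a-2\leq a'\leq a$ and $b-2\leq b'\leq b$ generate $\Y$, by the proof of
Proposition~\ref{prop6.2}. Let $X'=\cO(a-1,b-3)[4]$. By
Lemma~\ref{lem5.1}(1,3), $\RHom(\cO(a',b'),X')$ is $k$ when $(a',b')=(a,b)$,
and is zero for the other eight pairs. By Serre duality and
Lemma~\ref{lem5.1}(1), the same is true with $\nu\cO(a,b)$ in place of $X'$.
Serre duality also gives a morphism $X'\to\nu\cO(a,b)$ that is nonzero on
$\Hom(\cO(a,b),-)$. Its cone is right orthogonal to all nine generators, so it
is an isomorphism. Hence $\Sigma\cO(a,b)\cong\cO(a,b)$.

By the Euler sequence, $I(\Omega(1))(0,b)[1]$ is the cone of the evaluation map
\[
\Hom(\cO(0,b),\cO(1,b))\otimes_k\cO(0,b)\to\cO(1,b).
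\]
So $\Sigma$ fixes this object too. Thus $\Sigma$ fixes each indecomposable
summand of $T$. Consequently it restricts to an autoequivalence of
$\operatorname{mod}B$ that preserves dimension vectors.

We claim that every nonzero submodule of $M$ contains the component at the
vertex $(\cO(-1),2)$. Indeed, $h$ maps the component at $(\cF,m)$ bijectively
to the component at $(\cF,m+1)$. Since $\Omega(2)$ is globally generated,
composition with some map $\cO(-1)\to\Omega(1)$ sends the component at
$(\Omega(1),m)$ onto the component at $(\cO(-1),m)$. This proves the claim, and
the same statement follows for $\Sigma M$.

By Serre duality and Lemma~\ref{lem5.2},
\[
\Hom(M,\Sigma M)\cong\Hom(\Phi^{-1}M[4],\nu M)\cong
\Hom(M,\Phi^{-1}M[4])^\#\neq0 .
\]
Choose a nonzero map $M\to\Sigma M$. Its image contains the component of
$\Sigma M$ at $(\cO(-1),2)$. So its kernel does not contain the corresponding
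component of $M$, and the kernel is zero. The two modules have the same
dimension, so the map is an isomorphism.
\end{proof}

\begin{proposition}
\label{prop6.4}
The algebra $B$ is $4$-representation infinite, and $M$ is admissible, with
\[
m(t)=v(t)=6(1+t)/(1-t)^2 .
\]
Moreover $Z$ is a nonzero submodule of $M$, and $\RHom(M,F^iZ)=0$ for all
$i\geq0$.
\end{proposition}

\begin{proof}
The first assertion follows from Proposition~\ref{prop6.2} and
Lemma~\ref{lem6.3}. By \eqref{E6.2}, $F^iM$ is a module of dimension $12i+6$
for $i\geq0$. This gives (M1) and $m(t)$.

Let $\eps$ be the idempotent at a vertex of $B$. By Serre duality,
\begin{equation}
\label{E6.3}
\Ext^j_B(M,F^i(\eps B))\cong\bigl(H^{4-j}(F^{-i-1}M)\,\eps\bigr)^\# .
\end{equation}
For $i\geq0$, formula \eqref{E6.2} shows that $F^{-i-1}M$ has cohomology only
in degree $1$, of total dimension $12i+6$. This gives (M2) and $v(t)$.
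Condition (M3) follows from Lemmas~\ref{lem5.2} and~\ref{lem6.3}.

We have $\cE^\vee(-1)\cong\cO\oplus\Omega(1)\oplus\cO(-1)$. So by
Lemma~\ref{lem5.1}(2), $Z$ is a $B$-module with component $H^0(\cO)$ at each
vertex $(\cO(-1),m)$, and no other components. The surjection $\cZ\to\cM$
induces the restriction $H^0(\cO)\to H^0(\cO_L)$ on these components. It
therefore embeds $Z$ in $M$. Finally, for $i\geq0$,
\[
\RHom(M,F^iZ)\cong\RHom(F^{-i}M,Z)\cong\RHom(\Phi^{-i}M,Z)
\cong\RHom(\cM,\cZ(i,0))=0
\]
by Lemmas~\ref{lem6.3} and~\ref{lem5.2}.
\end{proof}

\section{Properties of the algebras}
\label{sec7}

We are ready to assemble the main theorems. Let $B$ and $M$ be as in
Section~\ref{sec6}, let $C$ be as in Section~\ref{sec4}, and let
$\Lambda=\Pi(C)$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Propositions~\ref{prop6.4} and~\ref{prop4.3}, $C$ is $4$-representation
infinite. By Proposition~\ref{prop3.1}, $\Lambda$ is Calabi-Yau of dimension
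five. The quiver of $C$ is connected and has ten vertices. A central idempotent
of $\Lambda$ lies in $\Lambda_0=C$, so $\Lambda$ is indecomposable. By
Propositions~\ref{prop6.4} and~\ref{prop4.4}, $\Lambda Z\Lambda$ is a nonzero
ideal of square zero.

Evaluating the sum \eqref{E6.1} gives
$a_i=3078\,i^2(i+1)^2+3090\,i(i+1)+612$. So
\[
H_{\Pi(B)}(t)=\frac{612+16044\,t+40560\,t^2+16044\,t^3+612\,t^4}{(1-t)^5}.
\]
By Propositions~\ref{prop4.3}(3) and~\ref{prop6.4},
\[
H_\Lambda(t)=H_{\Pi(B)}(t)+\frac{(7+4t+t^2)(1+4t+7t^2)}{(1-t)^5},
\]
which is the stated series for $d=5$. Since $\Lambda$ is finitely generated,
$\GKdim\Lambda=5$.

For $d>5$, take $\Lambda[y_1,\dots,y_{d-5}]$, where the $y_i$ are central
variables of degree one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\eps$ and $\eps'$ be the idempotents at the vertices $(\cO,1)$ and
$(\cO(-1),0)$. Right multiplication by $p_1$ is a nonzero map
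$\cO(0,-1)\to\cO(-1,0)$. Let $f\in\eps'B\eps$ be the corresponding element. We
check the hypotheses of Proposition~\ref{prop4.5}.

Left multiplication by $f$ on $\eps\Pi(B)_i$ is the map $F^i(f)$. By
Lemma~\ref{lem6.3}, this is a nonzero morphism $\cO(i,3i-1)\to\cO(i-1,3i)$. By
Lemma~\ref{lem5.1} it comes from a morphism in $\gr\cR$, and $\Hom(T,-)$ may be
computed in $\gr\cR$. This morphism is injective because $\cR$ is a sheaf of
domains. So left multiplication by $f$ is injective on $\eps\Pi(B)$.

Right multiplication by $f$ on $\Pi(B)_i\eps'$ is the map
\[
\Hom(\cO(-1,0),\Phi^iT)\to\Hom(\cO(0,-1),\Phi^iT)
\]
given by composition with $f$. Both spaces may be computed in $\gr\cR$. The map
is injective because $\Phi^iT$ is locally free over $\cR$.

By \eqref{E6.2} and \eqref{E6.3}, for $j\geq0$ we have
\begin{align*}
\dim\Ext^3_B(M,F^j(\eps B))&=j+1, & \dim(F^jM)\eps&=j,\\
\dim\Ext^3_B(M,F^j(\eps'B))&=j, & \dim(F^jM)\eps'&=j+1 .
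\end{align*}
So Proposition~\ref{prop4.3} gives
\[
\dim\eps\Lambda_ie-\dim\eps'\Lambda_ie=i,\qquad
\dim e\Lambda_i\eps'-\dim e\Lambda_i\eps=i+1 .
\]
By Proposition~\ref{prop4.5}, neither annihilator of $f$ in $\Lambda$ is
finitely generated.

The annihilators of $f$ in $\Lambda[y_1,\dots,y_{d-5}]$ are obtained from these
by adjoining the $y_i$. Setting the $y_i$ equal to zero shows that they are not
finitely generated either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Take the algebra $A$ of Propositions~\ref{prop2.1} and~\ref{prop2.2}. It grows
exponentially because $1-8t+8t^2-t^3=(1-t)(1-7t+t^2)$ has a root between $0$
and $1$.
\end{proof}

\begin{remark}
\label{rem7.1}
The degree zero part of $\Lambda$ is not semisimple, but this plays no role.
Number the vertex idempotents $\eps_1,\dots,\eps_{10}$ so that
$\eps_rC\eps_s=0$ for $r<s$, and give $\eps_r\Lambda_i\eps_s$ the new degree
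$10i+r-s$. This is a locally finite grading whose degree zero part is $k^{10}$.
\end{remark}

\begin{remark}
\label{rem7.2}
By Proposition~\ref{prop4.3}(1), the projective module $e\Lambda$ has
GK-dimension three, although $\Lambda$ has GK-dimension five. A connected
algebra has no such small graded projective modules. So the construction does
not apply as it stands to the original conjecture. Characteristic zero is
needed in Lemma~\ref{lem5.2}.
\end{remark}

Our methods leave the following open.

\begin{question}
\label{que7.3}
Can a graded Calabi-Yau algebra of dimension three or four and of finite
GK-dimension have a nonzero nilpotent ideal? Can a connected regular algebra,
of any growth, have one?
\end{question}

\appendix
\section{Morphisms in the quotient category}
\label{app}

Here we prove the lemma used in Section~\ref{sec5}. It is a variant of a
standard argument; compare \cite{Or}. Recall that $Y\in\gr\cR$ is $m$-saturated
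if $\RHom_{\gr\cR}(\cK,Y(a,j))=0$ for all $a$ and all $j\geq m$.

\begin{lemma}
\label{lemA.1}
Let $Y$ be $m$-saturated, and let $X=I(\cF)(0,-m')$, where $\cF$ is a vector
bundle and $m'\geq m$. Then for all $r$, the morphisms $X\to Y[r]$ are the same
in $\Db(\gr\cR)$ and in its quotient by the complexes with torsion cohomology.
\end{lemma}

\begin{proof}
Let $N$ be a torsion module that vanishes in degrees less than $m$. It has a
finite filtration whose factors are coherent sheaves, each placed in a single
degree $j\geq m$. A coherent sheaf on $\PP^2$ has a finite resolution by sums
of line bundles. So $N$ lies in the thick subcategory generated by the modules
$\cK(a,-j)$ with $j\geq m$. Therefore $\RHom_{\gr\cR}(N,Y)=0$.

The morphisms $X\to Y[r]$ in the quotient form the filtered colimit of the
groups $\Hom_{\Db(\gr\cR)}(X,Y'[r])$, taken over the maps $Y\to Y'$ whose cone
$Q$ has torsion cohomology. Truncating the grading gives a triangle
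$Q_{\geq m}\to Q\to Q_{<m}\to$. By the first paragraph, $Q\to Y[1]$ factors
through $Q_{<m}$. So there is a map $Y'\to Y''$ such that the composite
$Y\to Y''$ has cone $Q_{<m}$.

By \eqref{E5.2}, $\RHom_{\gr\cR}(X,Q_{<m})=0$. Hence $Y\to Y''$ induces a
bijection on morphisms from $X$ in every degree. Every $Y'$ maps to such a
$Y''$, so the map from $\Hom_{\Db(\gr\cR)}(X,Y[r])$ to the colimit is
bijective.
\end{proof}

\end{document}
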